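\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Escr}{\mathcal{E}}
\newcommand{\Gscr}{\mathcal{G}}
\newcommand{\Hscr}{\mathcal{H}}
\newcommand{\Tscr}{\mathcal{T}}
\newcommand{\Uscr}{\mathcal{U}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\title{The Happy Nucleolus for Set Covering: Tight Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

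\begin{abstract}
We study the happy nucleolus, a cost allocation for set covering with $n$ players and $m$ sets. Blauth, Ellerbrock, Traub, and Vygen showed that at most $mn$ coalitions determine it. We reduce this number to $m+n$: the happy nucleolus is the optimum dual solution of the set covering LP whose sorted slack vector is lexicographically largest. The bound is tight, even if coalitions may be replaced by arbitrary affine functions of the costs and the shares. We also obtain a randomized algorithm that makes $O(n)$ passes over the input and uses $O(mn^2)+n^{O(1)}$ arithmetic operations in expectation.

When the sets are given implicitly, one would like the happy nucleolus to be as easy to compute as the LP. We show that it is not. Even with an exact pricing oracle and a nonempty core, $\Omega(m)$ queries can be necessary, with $m$ exponential in $n$. Similarly, the nucleolus is NP-hard to compute for a class of monotone subadditive games whose minimum excess problem is easy. For every class of instances closed under simple extensions, computing the happy nucleolus is polynomially equivalent to pricing under one additional non-zero constraint.
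\end{abstract}

\section{Introduction}

A set covering instance $(P,\Tscr,c)$ consists of a set $P$ of $n\ge2$ players, a family $\Tscr$ of $m$ nonempty subsets whose union is $P$, and costs $c:\Tscr\to\R_{\ge0}$. In vehicle routing, for example, the players are customers and the sets are tours. We want to charge each player $p$ a share $y_p\ge0$. A \emph{coalition} is a nonempty set $S\subseteq P$, and it pays $y(S):=\sum_{p\in S}y_p$.

\emph{Group rationality} requires that no coalition pays more than the cost of its cheapest cover. The group rational allocations are the feasible solutions to
\begin{equation}\label{eq:dual}
\max\,\bigl\{\,y(P)\ :\ y\in\R^P_{\ge0},\ \ y(T)\le c(T)\text{ for all }T\in\Tscr\,\bigr\}\enspace.
\end{equation}
This is the dual of the fractional set covering LP
\[
\min\,\Bigl\{\,\sum_{T\in\Tscr}c(T)x_T\ :\ x\in\R^{\Tscr}_{\ge0},\ \ \sum_{T\ni p}x_T\ge1\text{ for all }p\in P\,\Bigr\}\enspace,
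\]
and we denote the common optimum value by $\LP$. The \emph{core} consists of the group rational allocations that pay for a cheapest cover of $P$. It is nonempty exactly when some integral cover has cost $\LP$ \cite{DIN}.

Often \eqref{eq:dual} has many optimum solutions. Blauth, Ellerbrock, Traub, and Vygen \cite{BETV} proposed a canonical one, the happy nucleolus. We determine how many constraints are needed to describe it, and what access to the instance is needed to compute it.

\subsection{The happy nucleolus}

We follow the terminology of \cite{BETV}. Let $\Cscr$ be the set of pairs $(S,\Uscr)$ in which $S$ is a coalition and $\Uscr\subseteq\Tscr$ covers $S$. The \emph{excess} of such a pair at $y$ is $c(\Uscr)-y(S)$, where $c(\Uscr):=\sum_{T\in\Uscr}c(T)$. The excess of a coalition is the excess of the pair formed with a cheapest cover. Vectors of excesses are always sorted in nondecreasing order. Put
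\[
K\ :=\ \{y\in\R^P_{\ge0}: y(P)=\LP\}\enspace.
\]

\begin{definition}[happy nucleolus]
The \emph{happy nucleolus} is the vector in $K$ for which the vector of all coalition excesses is lexicographically largest. A family $\bar\Cscr\subseteq\Cscr$ \emph{determines} it if it is also the only vector in $K$ for which the vector of excesses of the pairs in $\bar\Cscr$ is lexicographically largest.
\end{definition}

If the core is nonempty, the happy nucleolus is Schmeidler's nucleolus \cite{Schmeidler}.

Let $\Cscr^*$ consist of the pairs $(S,\{T\})$ with $S\notin\{\emptyset,P\}$ such that $S$ is $T$, or $T$ without one player. Let $\Cscr^{**}$ consist of those members of $\Cscr^*$ for which $\{T\}$ is a cheapest cover of $S$. The main theorem of \cite{BETV} says that every superset of $\Cscr^{**}$ determines the happy nucleolus. As $|\Cscr^*|\le mn$, the authors deduce that it can be computed in time polynomial in $m$ and $n$. We will use the following shorter vector.

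\begin{definition}[slack vector]
The \emph{slack vector} of $y$ contains, in nondecreasing order, the $m+n$ numbers
\[
s_T(y):=c(T)-y(T)\quad(T\in\Tscr)\qquad\text{and}\qquad s_p(y):=y_p\quad(p\in P)\enspace.
\]
\end{definition}

For example, let the sets $\{1\}$, $\{1,2\}$, $\{1,2,3\}$ have costs $2$, $4$, $6$. On $K$, the nonconstant slacks are $2-y_1$, $4-y_1-y_2$, $y_1$, $y_2$, and $y_3$. Lexicographic maximization balances $y_1$ against $2-y_1$, and then $y_2$ against $3-y_2$. The result is $(1,\frac32,\frac72)$.

\subsection{Related work}

The nucleolus can be computed by a sequence of linear programs, the MPS scheme \cite{MPS}, and verified by Kohlberg's criterion \cite{Kohlberg}. Families of coalitions that determine it were studied in \cite{Huberman,GGZ,RP,SS}. Reijnierse and Potters \cite{RP} showed that $2n-2$ coalitions suffice once the nucleolus is known. Preux, Bendali, Mailfert, and Quilliot \cite{Preux} studied the core and the nucleolus of covering games by column generation.

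For monotone cost games with nonempty core, Granot, Granot, and Zhu \cite{GGZ} used the coalitions $P\setminus\{p\}$, whose excess is at most $y_p$. This bound can fail for the happy nucleolus when the core is empty. We instead remove $p$ from a set in an optimum fractional cover. Liu, Xiao, and Fang \cite{LiuXF} use coalitions of this kind for matroid covering games.

The \emph{minimum excess problem} asks for a coalition of smallest excess at a given $y$. Faigle, Kern, and Kuipers \cite{FKK} showed that an efficient algorithm for it yields a point in the intersection of the prekernel and the least core. For convex games, this point is the nucleolus. The MPS scheme needs more, namely a coalition of smallest excess outside a given linear subspace \cite{KT,EE,LuXF}. Ebert and Ellerbrock \cite{EE} proved that avoiding a subspace is equivalent to a single constraint $a(S)\ne0$.

This additional constraint is known to make the minimum excess problem harder \cite{KT}, even for monotone games \cite{EE}. Such results concern a subroutine of the MPS scheme, and do not by themselves exclude other algorithms. Our lower bounds concern the nucleolus itself. Ebert and Ellerbrock also showed that the nucleolus can amplify a change of the game exponentially \cite{EE}, and they studied the happy nucleolus for vehicle routing \cite{EEvrp}.

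Our algorithm uses Clarkson's sampling method \cite{Clarkson} in the setting of violator spaces \cite{GMRS}, with the sampling argument of \cite{GW} and the large reweighting factor of \cite{AKZ}.

\subsection{Main results}

Let $x$ be any optimum fractional cover. For each player $p$, choose a set $T_p\ni p$ with $x_{T_p}>0$. Define
\[
\Cscr^x\ :=\ \bigl\{(T,\{T\}):T\in\Tscr\setminus\{P\}\bigr\}\ \cup\ \bigl\{(T_p\setminus\{p\},\{T_p\}):p\in P,\ T_p\ne\{p\}\bigr\}\enspace.
\]
Then $\Cscr^x\subseteq\Cscr^*$ and $|\Cscr^x|\le m+n$.

\begin{theorem}\label{thm:main}
For every set covering instance:
\begin{enumerate}
\item[(a)] the happy nucleolus is the unique vector in $K$ with lexicographically largest slack vector;
\item[(b)] every $\bar\Cscr\subseteq\Cscr$ that contains $\Cscr^x\cap\Cscr^{**}$ determines the happy nucleolus. In particular, $\Cscr^x$ does.
\end{enumerate}
\end{theorem}

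Part (b) contains the main theorem of \cite{BETV}. Part (a) requires no choice that depends on the costs.

If $P\in\Tscr$, then $s_P$ is constant on $K$, so both parts use only $m+n-1$ entries. This is best possible for every such set system, even when the optimum fractional cover is known in advance.

\begin{theorem}\label{thm:minimal}
Let $P\in\Tscr$, and let $f_1,\dots,f_k$ be affine functions of $(c,y)\in\R^{\Tscr}\times\R^P$. Suppose that, whenever the set $P$ alone is the unique optimum fractional cover, the happy nucleolus is the unique $y\in K$ for which the sorted vector of $f_1(c,y),\dots,f_k(c,y)$ is lexicographically largest. Then $k\ge m+n-1$.
\end{theorem}

The algorithm in \cite{BETV} solves up to $mn$ linear programs with up to $mn$ excess constraints each. Theorem~\ref{thm:main} leads to a running time that is linear in the number of sets. Let $N:=\sum_{T\in\Tscr}|T|\le mn$.

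\begin{theorem}\label{thm:algorithm}
For rational costs, a Las Vegas algorithm computes the happy nucleolus with an expected number of $O(n(N+m\log n))+n^{O(1)}$ arithmetic operations. The expected number of passes over the list of sets is $O(n)$.
\end{theorem}

In many applications $\Tscr$ is too large to be listed. For such an \emph{implicit} instance we are given $P$, and we know that the costs are integers bounded by a given number $C$. Running times are then measured in $n$, $\log C$, and the size of any further explicit data. We consider three kinds of queries.
\begin{itemize}
\item A \emph{cost query} returns $c(T)$ for a given $T\in\Tscr$.
\item \emph{Pricing} takes $y\in\Q^P$ and returns a set $T\in\Tscr$ minimizing $c(T)-y(T)$, together with its cost.
\item \emph{Non-zero pricing} takes $y\in\Q^P$ and $a\in\Z^P$ and does the same subject to $a(T)\ne0$, or reports that no such set exists.
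\end{itemize}
Pricing suffices to solve \eqref{eq:dual} in polynomial time \cite{GLS}. The most desirable strengthening of the algorithmic result in \cite{BETV} would be that it also suffices for the happy nucleolus. Our last two theorems identify what is needed instead, and show that this strengthening is false.

An \emph{extension} of an instance arises by adding an explicit list of new players and new sets, each new set containing a new player, and by replacing the cost of every $T\in\Tscr$ with $c(T)+\rho_0+\rho(T)$. Here $\rho_0\in\Q_{\ge0}$ is a fixed charge and $\rho\in\Q^P_{\ge0}$ is a vector of service charges. The new sets have rational costs and must cover the new players.

\begin{theorem}\label{thm:equivalence}
For every implicit instance, non-zero pricing and computing the happy nucleolus of a given extension are reducible to each other in oracle-polynomial time.
\end{theorem}

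The reduction to non-zero pricing follows the known approach \cite{KT,EE,LuXF}. The new part is the converse.

\begin{theorem}\label{thm:hard}
For every even $n\ge6$ there is a class of instances with $n$ players, a common set system, integral costs at most $3n$, and nonempty core that has the following property. Every randomized algorithm that, with probability at least $\frac23$, finds all entries of the happy nucleolus with additive error less than $\frac15$ needs $\Omega(2^n/\sqrt n)$ cost and pricing queries in the worst case. One can require either of the following:
\begin{enumerate}
\item[(a)] $m=\Theta(2^n/\sqrt n)$, so that $\Omega(m)$ queries are needed;
\item[(b)] $\Tscr$ consists of all coalitions, and $c$ is monotone and subadditive.
\end{enumerate}
In both cases there is also a succinctly encoded class of such instances for which both queries can be answered in polynomial time, but the same task is NP-hard.
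\end{theorem}

The bound in (a) is tight because $m$ cost queries reveal the instance. In (b), pricing is the minimum excess problem, so the algorithm of \cite{FKK} has no analogue for the nucleolus. Corollary~\ref{cor:approx} excludes even an exponential approximation factor.

\section{Fewer coalitions suffice}\label{sec:few}

This section proves Theorems~\ref{thm:main} and~\ref{thm:algorithm}. We write $\chi^S$ for the incidence vector of $S$, and $\one:=\chi^P$.

\subsection{Blocked directions}

A \emph{row} is an affine function $f(y)=\beta_f-h_f\cdot y$ on $\R^P$, and $h_f$ is its \emph{normal}. The row is \emph{constant}, \emph{decreases}, or \emph{increases} along a direction $d$ if $h_f\cdot d$ is zero, positive, or negative, respectively. For a finite list $F$ of rows, let $\theta^y[F]$ be the sorted vector of their values at $y$.

\begin{definition}[blocking]
Let $\mu_F(y,d)$ be the smallest value at $y$ of a row in $F$ that is not constant along $d$. We say that $F$ \emph{blocks} $d$ at $y$ if such rows exist and some row with value $\mu_F(y,d)$ at $y$ decreases along $d$.
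\end{definition}

The next lemma is a directional form of Kohlberg's criterion \cite{Kohlberg}.

\begin{lemma}\label{lem:block}
\begin{enumerate}
\item[(a)] If $F$ blocks $d$ at $y$, then $\theta^{y+d}[F]$ is lexicographically smaller than $\theta^y[F]$.
\item[(b)] Otherwise, for all sufficiently small $\epsilon>0$, the vector $\theta^{y+\epsilon d}[F]$ is lexicographically at least $\theta^y[F]$, with equality only if every row is constant along $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Of two distinct sorted vectors of equal length, the smaller one has more copies of the least number whose multiplicities differ. So deleting the rows that are constant along $d$ does not affect the comparison. If no row remains, the vectors are equal.

Otherwise the smallest remaining value at $y$ is $\mu:=\mu_F(y,d)$. In (a), some remaining row has value less than $\mu$ at $y+d$. In (b), all remaining rows of value $\mu$ increase, and the other remaining rows stay above $\mu$ for small $\epsilon$.
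\end{proof}

Let $\Sigma$ be the list of the \emph{slack rows} $s_T$ and $s_p$. Their normals are $\chi^T$ and $-\chi^{\{p\}}$. A slack row is \emph{tight} at $y$ if its value is zero. Call $y$ \emph{locked} if it is an optimum solution to \eqref{eq:dual} and $\Sigma$ blocks at $y$ every $d\ne0$ with $d(P)=0$.

\begin{lemma}\label{lem:locked}
There is exactly one locked vector. It is the unique lexicographic maximizer of $\theta^y[\Sigma]$ subject to $y(P)=\LP$.
\end{lemma}

\begin{proof}
The optimum solutions to \eqref{eq:dual} form a nonempty compact set. The entries of $\theta^y[\Sigma]$ are continuous in $y$, so maximizing them successively yields a lexicographic maximizer $y$ on this set. Every point of the hyperplane $y(P)=\LP$ outside this set has a negative slack. Hence $y$ is a maximizer on the whole hyperplane.

Every $d\ne0$ changes some row $s_p$, so $y$ is locked by Lemma~\ref{lem:block}(b). By Lemma~\ref{lem:block}(a), a locked vector is strictly better than every other point of the hyperplane.
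\end{proof}

\subsection{A family of size $m+n$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $y$ be the locked vector and $z\in K\setminus\{y\}$. Put $d:=z-y$ and $\mu:=\mu_\Sigma(y,d)$. We regard the excess of each pair as a row.

First, every pair $(S,\Uscr)$ whose excess is not constant along $d$ has excess at least $\mu$ at $y$. Indeed, let $\nu_p$ be the number of sets in $\Uscr$ that contain $p$. For all $w\in\R^P$,
\[
c(\Uscr)-w(S)\ =\ \sum_{T\in\Uscr}s_T(w)+\sum_{p\in P}(\nu_p-\chi^S_p)\,s_p(w)\enspace.
\]
All coefficients are nonnegative integers, and all slacks at $y$ are nonnegative. Some slack row with a positive coefficient is not constant along $d$, and it contributes at least $\mu$.

Second, some pair in $\Cscr^x$ has excess $\mu$ at $y$ and decreases along $d$. Since $y$ is locked, a slack row of value $\mu$ decreases along $d$. If this row is $s_T$, then $T\ne P$ because $d(P)=0$, and we take $(T,\{T\})$.

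Suppose instead that the row is $s_p$. Then $\mu=y_p>z_p\ge0$. Complementary slackness gives $s_{T_p}(y)=0<\mu$, so $s_{T_p}$ is constant along $d$. As $d_p<0$, we have $T_p\ne\{p\}$. The pair $(T_p\setminus\{p\},\{T_p\})$ has excess $s_{T_p}+s_p$, and is therefore as required.

Let $(S,\{T\})$ be the pair just found. A cheaper cover of $S$ would give a pair with the same normal and with excess below $\mu$, contrary to the first step. So $(S,\{T\})\in\Cscr^x\cap\Cscr^{**}$.

The two steps show that every $\bar\Cscr\supseteq\Cscr^x\cap\Cscr^{**}$ blocks $d$ at $y$, and so does the list of all coalition excesses. By Lemma~\ref{lem:block}(a), $y$ is strictly better than $z$ for each of these lists. Thus $y$ is the happy nucleolus and (b) holds. Part (a) follows from Lemma~\ref{lem:locked}.
\end{proof}

From now on we use freely that the happy nucleolus is the locked vector.

\subsection{Computing the happy nucleolus in time linear in $m$}

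We solve small random subinstances, so we need a test for whether an omitted set matters. Let $\Gscr\subseteq\Tscr$ cover $P$, and let $y^\Gscr$ be the happy nucleolus of $(P,\Gscr,c)$. For $t\in\R$, let $L^\Gscr_t$ be the span of the normals of those slack rows of this subinstance whose value at $y^\Gscr$ is at most $t$. The \emph{profile} of $\Gscr$ consists of $y^\Gscr$ and these spaces.

A set $T\in\Tscr$ \emph{violates} $\Gscr$ if $\chi^T\notin L^\Gscr_t$ for $t=s_T(y^\Gscr)$. This depends only on the profile. Members of $\Gscr$ never violate $\Gscr$, and sets with negative slack always do.

The proof of the next lemma uses Steinitz's theorem (see \cite{Davis}): a finite set that positively spans a real vector space of dimension $q$ contains at most $2q$ vectors that do so. The counting in part (b) is analogous to the $2n-2$ bound of \cite{RP}.

\begin{lemma}\label{lem:basis}
Let $\Gscr\subseteq\Tscr$ cover $P$.
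\begin{enumerate}
\item[(a)] If $\Gscr\subseteq\Gscr'\subseteq\Tscr$ and no member of $\Gscr'$ violates $\Gscr$, then $\Gscr'$ has the same profile as $\Gscr$.
\item[(b)] There is a \emph{basis} $\Bscr\subseteq\Gscr$ with $|\Bscr|\le2n$ such that every $\Gscr'$ with $\Bscr\subseteq\Gscr'\subseteq\Gscr$ covers $P$ and has the same profile as $\Gscr$.
\item[(c)] The encoding length of $y^\Gscr$ is polynomial in $n$ and the largest encoding length of a cost.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y:=y^\Gscr$ and $L_t:=L^\Gscr_t$.

(a) The vector $y$ remains feasible, and hence optimum, for \eqref{eq:dual}. The normal of each new row is a linear combination of normals of old rows of no larger value. So if a new row is not constant along $d$, neither is some old row of no larger value. Thus all blocked directions remain blocked, and $y$ remains locked. The spaces do not change either.

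(b) By complementary slackness, $\one\in L_0$. Let $0=t_0<\dots<t_J$ be the values at which $L_t$ grows. Put $V_j:=L_{t_j}$ and $V_{-1}:=\{0\}$. The rows $s_p$ ensure that $V_J=\R^P$. Let $R_j$ consist of the normals of the rows of value $t_j$, together with $-\one$ if $j=0$. We claim:
\begin{equation}\label{eq:span}
\text{if }d\perp V_{j-1}\text{ and }d\not\perp V_j\text{, then }h\cdot d>0\text{ for some }h\in R_j\enspace.
\end{equation}
If $d(P)=0$, the smallest value of a row that is not constant along $d$ is $t_j$, so \eqref{eq:span} holds because $y$ is locked. Otherwise $j=0$. If $d(P)<0$, take $h=-\one$. If $d(P)>0$, optimality of $y$ implies that some tight row decreases along $d$. This proves the claim.

By Farkas' lemma, \eqref{eq:span} says that $R_j$ positively spans the quotient $V_j/V_{j-1}$. Retain at most $2\dim(V_j/V_{j-1})$ vectors of each $R_j$ that still do so. Let $\Bscr$ consist of the sets that gave rise to retained vectors. Then $|\Bscr|\le2n$.

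Now let $\Bscr\subseteq\Gscr'\subseteq\Gscr$. The vector $\one$ is a nonnegative combination of the retained vectors of $R_0$. Moving a possible term $-\one$ to the other side shows that $\one$ is a nonnegative combination of normals of tight rows of $\Gscr'$. Hence $\Gscr'$ covers $P$, and $y$ is an optimum solution to \eqref{eq:dual} for $\Gscr'$. Moreover, the normals of the rows of $\Gscr'$ with value at most $t_j$ span $V_j$.

Given $d\ne0$ with $d(P)=0$, take the least $j$ with $d\not\perp V_j$. All rows of value below $t_j$ are constant along $d$. By \eqref{eq:span} for the retained vectors, a row of $\Gscr'$ with value $t_j$ decreases. So $y$ is locked for $\Gscr'$, and the profiles agree.

(c) Consider the linear system stating that all rows tight at $y$ vanish and that, for every $j\ge1$, all rows of value $t_j$ at $y$ are equal. A nonzero solution $d$ of its homogeneous version is orthogonal to $V_0$. Take the least $j$ with $d\not\perp V_j$. Applying \eqref{eq:span} to $d$ and $-d$ gives two rows of value $t_j$ that move in opposite directions, a contradiction. Hence $y$ is the only solution. The coefficients lie in $\{0,\pm1,\pm2\}$, and each right-hand side involves at most two costs. Cramer's rule gives the bound.
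\end{proof}

The violation test becomes cheap with the following variant of the non-zero reformulation in \cite{EE}.

\begin{lemma}\label{lem:label}
Given a rational basis of a subspace $L\subseteq\R^P$, one can compute in polynomial time a vector $a\in\Z^P$ such that, for all $S\subseteq P$, we have $\chi^S\in L$ if and only if $a(S)=0$.
\end{lemma}

\begin{proof}
Take an integral basis $b^1,\dots,b^k$ of $L^\perp$ and an integer $M$ larger than every $\|b^i\|_1$. Put $a:=\sum_iM^{i}b^i$. If $\chi^S\in L$, then $a(S)=0$. Otherwise let $i$ be least with $b^i(S)\ne0$. Since $|b^i(S)|<M$, the number $a(S)$ is not divisible by $M^{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
By \cite{BETV}, the happy nucleolus of an explicit instance can be computed in time polynomial in the numbers of players and sets. So there is an integer constant $\alpha\ge2$ such that the profile of $\Gscr$ can be computed with $O((n+|\Gscr|)^\alpha)$ operations. Put
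\[
q:=\bigl\lceil3m^{1/(2\alpha)}\bigr\rceil\qquad\text{and}\qquad r:=8n^2q\enspace.
\]
Fix a cover $\Tscr_0\subseteq\Tscr$ with at most $n$ sets, and give every set in $\Tscr$ weight $1$. Repeat the following round.
\begin{enumerate}
\item Draw $r$ sets independently, with probabilities proportional to their weights. Let $\Gscr$ consist of these sets and $\Tscr_0$, and compute its profile.
\item Find all sets that violate $\Gscr$. If there are none, return $y^\Gscr$.
\item If the violating sets carry at most a $\frac1{2nq}$ fraction of the total weight, multiply their weights by $q$ and call the round \emph{successful}.
\end{enumerate}
The output is correct by Lemma~\ref{lem:basis}(a).

The expected weight fraction of the violating sets is the probability that an additional draw violates $\Gscr$. Consider all $r+1$ draws together with $\Tscr_0$, and take a basis of this family. For each basis set outside $\Tscr_0$, mark one draw that produced it. Omitting an unmarked draw does not change the profile, so this draw does not violate the remaining family. By symmetry, the probability is at most $\frac{2n}{r+1}\le\frac1{4nq}$. By Markov's inequality, every round is successful or final with probability at least $\frac12$.

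Let $\Bscr^*$ be a basis of $\Tscr$. In a round that is not final, some member of $\Bscr^*$ violates $\Gscr$. Otherwise $\Gscr\cup\Bscr^*$ would have both the profile of $\Gscr$ and the profile of $\Tscr$, and no set would violate $\Gscr$. After $2n\ell$ successful rounds, some member of $\Bscr^*$ therefore has weight at least $q^\ell$. Comparing with the total weight gives
\[
q^\ell\ \le\ m\Bigl(1+\frac1{2n}\Bigr)^{2n\ell}\ \le\ m\,\mathrm{e}^\ell\enspace.
\]
As $q/\mathrm{e}>m^{1/(2\alpha)}$, this forces $\ell<2\alpha$. Hence the expected number of rounds is $O(n)$, and the total weight stays $O(m)$.

Using prefix sums to draw the sets, Step 1 takes $O(m)+n^{O(1)}\sqrt m$ operations. For Step 2, apply Lemma~\ref{lem:label} to each of the at most $n+1$ distinct spaces in the profile. To test $T$, compute its slack, find the corresponding space by binary search, and evaluate one sum $a(T)$. This takes $O(|T|+\log n)$ operations.

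The expected total is $O(n(N+m\log n))+n^{O(1)}\sqrt m$. The theorem follows because $n^\beta\sqrt m\le m+n^{2\beta}$ for every $\beta$.
\end{proof}

\section{Minimality of the slack vector}\label{sec:minimal}

\subsection{A lower bound for affine functions}

If there are too few functions, some perturbation of the costs and shares shifts all of them equally. We show that the happy nucleolus has no such invariance.

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Define $c^0$ by $c^0(P)=n$ and $c^0(T)=3n$ for $T\ne P$. For $U\in\Tscr\setminus\{P\}$, let $c^U$ agree with $c^0$ except that $c^U(U)=|U|+\frac12$. We first find the happy nucleolus $y$ for every $c$ with $c(P)=n$ at maximum-norm distance less than $\frac12$ from one of these functions.

Near $c^0$ we have $y=\one$. Indeed, $s_P$ is tight, the rows $s_p$ have value $1$, and all other slacks exceed $n$. Every $d\ne0$ with $d(P)=0$ decreases some $s_p$, so $\one$ is locked.

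Near $c^U$, put $j:=|U|$. We claim that
\[
y_p=u:=\frac{c(U)}{j+1}\quad(p\in U)\qquad\text{and}\qquad y_p=v:=\frac{n-ju}{n-j}\quad(p\notin U)\enspace.
\]
Here $0<u<1<v<n$. The row $s_P$ is tight, $s_U$ has value $u$, and all other sets have slack above $n$. Let $d\ne0$ with $d(P)=0$. If $d$ does not vanish on $U$, then $d(U)>0$ or $d_p<0$ for some $p\in U$, so a row of value $u$ decreases. If $d$ vanishes on $U$, all rows of value $u$ are constant and a row of value $v$ decreases. Hence $y$ is locked.

In all these instances $s_P$ is the only tight row. By complementary slackness, $P$ alone is the unique optimum fractional cover, so the hypothesis of the theorem applies.

Suppose that $k\le m+n-2$. The pairs $(\gamma,d)\in\R^\Tscr\times\R^P$ with $\gamma(P)=0$ and $d(P)=0$ form a space of dimension $m+n-2$. Requiring all $f_i$ to change at the same rate along $(\gamma,d)$ imposes at most $m+n-3$ homogeneous equations. Choose a nonzero solution $(\gamma,d)$.

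Let $c$ be $c^0$ or some $c^U$, and let $y$ be its happy nucleolus. Then $y$ is the unique maximizer for the rows $f_i(c,\cdot)$, and it lies in the relative interior of $K$. By Lemma~\ref{lem:block}(b), these rows block at $y$ every nonzero direction with coordinate sum zero. Passing to $(c+\epsilon\gamma,\,y+\epsilon d)$ adds the same number to all their values and leaves their normals unchanged. So all these directions remain blocked. For small $\epsilon>0$, Lemma~\ref{lem:block}(a) and the hypothesis show that $y+\epsilon d$ is the happy nucleolus for $c+\epsilon\gamma$.

For $c=c^0$ this gives $d=0$. For $c=c^U$ it then gives $\gamma(U)=0$, by the formula for $u$. As $U$ was arbitrary, $(\gamma,d)=0$, a contradiction.
\end{proof}

\subsection{Discussion}

Under a mild condition on $\Tscr$, it is shown in \cite{BETV} that $\Cscr^*$ is the unique minimal family of pairs with single-set covers all of whose supersets determine the happy nucleolus for all costs. Theorem~\ref{thm:main} is consistent with this. The family $\Cscr^x$ depends on the costs through $x$, and the rows $s_p$ are not excesses of pairs.

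Adding the set $P$ with a cost of at least $\LP$ does not change the happy nucleolus, by Lemma~\ref{lem:basis}(a). So every instance can be brought into the form required by Theorem~\ref{thm:minimal}. For $n$ players and $m'$ sets other than $P$, the worst-case number of entries needed is thus exactly $m'+n$. Particular set systems without $P$ may need fewer, and we do not determine the minimum for each of them.

\section{The happy nucleolus of implicit instances}\label{sec:implicit}

We now prove Theorem~\ref{thm:equivalence}.

\subsection{Non-zero pricing suffices}

We use the following form of the ellipsoid method \cite[Theorem~6.4.9 and Lemma~6.5.15]{GLS}. Suppose that a linear program has a finite optimum, inequalities of bounded encoding length, and an oracle that finds a violated inequality if there is one. Then optimum primal and dual solutions, the latter with polynomial support, can be found in oracle-polynomial time.

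\begin{proof}[Proof of Theorem~\ref{thm:equivalence}, first direction]
Non-zero pricing for an extension takes one call for the original instance, with prices shifted by $\rho$, and a scan of the new sets. So it suffices to compute the happy nucleolus $y^*$ of an instance for which non-zero pricing is available. Taking $a=\one$ gives ordinary pricing, and hence the value $\LP$.

We maintain linear equations satisfied by $y^*$, starting with $y(P)=\LP$. Let $Y$ be their solution set and $L$ the span of their coefficient vectors. While $L\ne\R^P$, let $F$ be the nonempty list of slack rows whose normal is not in $L$, and solve
\begin{equation}\label{eq:stage}
\max\,\{\epsilon\ :\ y\in Y,\ \ f(y)\ge\epsilon\text{ for all }f\in F\}\enspace.
\end{equation}
By Lemma~\ref{lem:label}, separation takes one non-zero pricing call and a scan of the rows $s_p$.

Choose $g\in F$ with smallest value $\epsilon^*$ at $y^*$. We claim that $(y^*,\epsilon^*)$ is an optimum solution to \eqref{eq:stage}. Let $z\in Y$. If $g$ is constant along $z-y^*$, then $g(z)=\epsilon^*$. Otherwise, since $y^*$ is locked, a slack row of value at most $\epsilon^*$ at $y^*$ decreases along $z-y^*$, and this row belongs to $F$. In both cases $\min_{f\in F}f(z)\le\epsilon^*$, proving the claim.

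In an optimum dual solution, the multipliers of the rows in $F$ sum to $1$. A row $f$ with a positive multiplier satisfies $f(y^*)=\epsilon^*$ by complementary slackness. Add this equation, which increases $\dim L$. After $n-1$ steps, $Y=\{y^*\}$. All equations have polynomial encoding length by Lemma~\ref{lem:basis}(c).
\end{proof}

\subsection{Non-zero pricing is necessary}

The idea is to add sets that confine the optimum solutions to a line with prescribed direction.

\begin{lemma}\label{lem:line}
Let $\Escr\subseteq\Tscr$ be nonempty and closed under complementation in $P$. Suppose that the solutions to $d(E)=0$ for all $E\in\Escr$ are the multiples of a vector $a\ne0$. Let $z$ be feasible for \eqref{eq:dual} with $z(E)=c(E)$ for all $E\in\Escr$. Then the core is nonempty. Moreover, $z$ is the happy nucleolus if and only if $\Sigma$ blocks both $a$ and $-a$ at $z$.
\end{lemma}

\begin{proof}
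Two complementary members of $\Escr$ form a cover of cost $z(P)$. So $z$ is optimum and lies in the core. They also show that $a(P)=0$. If $d(P)=0$ and $d$ is not a multiple of $a$, then $d(E)\ne0$ for some $E\in\Escr$. One of the tight rows $s_E$ and $s_{P\setminus E}$ decreases along $d$, so $d$ is blocked. Hence $z$ is locked exactly when $a$ and $-a$ are blocked.
\end{proof}

\begin{lemma}\label{lem:gadget}
Let $a\in\Z^P$ and $\ell\in\Z_{\ge1}$ with $\|a\|_\infty\le2^\ell$. In time polynomial in $n$ and $\ell$, one can construct a set $P'\supseteq P$ of $2n+4(\ell+1)$ players, a vector $\hat a\in\Z^{P'}$ that agrees with $a$ on $P$, and a nonempty family $\Escr\subseteq2^{P'}$ such that:
\begin{enumerate}
\item[(a)] $\Escr$ is closed under complementation in $P'$, and each member contains a new player;
\item[(b)] the solutions to $d(E)=0$ for all $E\in\Escr$ are the multiples of $\hat a$;
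\item[(c)] $\|\hat a\|_\infty=2^\ell$, and there are new players $u_0,\bar u_0,\bar u_\ell$ with entries $1,-1,-2^\ell$ in $\hat a$. Neither $\{u_0\}$ nor $\{\bar u_0\}$ belongs to $\Escr$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add players $u_i,v_i$ for $0\le i\le\ell$. Then give every player $w$, old or new, a partner $\bar w$. Take the sets
\[
\{w,\bar w\}\ \text{ for all }w,\qquad\{u_i,\bar v_i\}\ \text{ for }0\le i\le\ell,\qquad\{u_i,v_i,\bar u_{i+1}\}\ \text{ for }0\le i<\ell\enspace.
\]
For $p\in P$, write $|a_p|=\sum_{i\in I}2^i$. Take $\{\bar p\}\cup\{u_i:i\in I\}$ if $a_p\ge0$, and $\{\bar p\}\cup\{\bar u_i:i\in I\}$ otherwise.

The equations $d(E)=0$ for these sets say precisely that
\[
d_{\bar w}=-d_w,\qquad d_{u_i}=d_{v_i}=2^id_{u_0},\qquad d_p=a_pd_{u_0}\enspace.
\]
Let $\hat a$ be the solution with $\hat a_{u_0}=1$. As $\hat a(P')=0$, adding the complements of all these sets preserves (b). Each listed set contains a new player and misses at least two new players. This gives (a) and (c).
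\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}, second direction]
Let $y\in\Q^P$ and $a\in\Z^P$ be given. Put $\bar c(T):=c(T)-y(T)$ and $c^*:=\min\{\bar c(T):T\in\Tscr,\ a(T)\ne0\}$, where $\min\emptyset=\infty$. Let $Q$ be a common denominator of the entries of $y$, and let $W:=C+\lceil\|y\|_1\rceil$. Then all $\bar c(T)$ lie in $\frac1Q\Z\cap[-W,W]$.

Fix $\lambda\in\frac1Q(\Z+\frac12)$ with $|\lambda|\le W+1$. We decide whether $c^*>\lambda$ by computing one happy nucleolus. Apply Lemma~\ref{lem:gadget} to $a$ with the least admissible $\ell$, and put
\[
B:=W+2,\qquad\tau:=\frac1{4Q\|\hat a\|_1},\qquad z:=2B\cdot\one+\tau\hat a\ \in\ \Q^{P'}\enspace.
\]
Form an extension on $P'$ with fixed charge $\rho_0:=B$ and service charges $\rho_p:=2B-y_p\ge0$. Add each $E\in\Escr$ with cost $2B|E|$. For $u\in\{u_0,\bar u_0\}$, add the \emph{probe} $\{u\}$ with cost $z_u+B+\lambda$.

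At $z$, the slack rows have the following values:
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Row & $E\in\Escr$ & probes & $T\in\Tscr$ & players\\ \hline
Value & $0$ & $B+\lambda$ & $B+\bar c(T)-\tau a(T)$ & at least $2B-\frac14$\\ \hline
\end{tabular}
\end{center}
Since $|\tau a(T)|\le\frac1{4Q}$, all values are nonnegative, and Lemma~\ref{lem:line} applies. The player rows have larger value than the probes.

If $c^*>\lambda$, then $c^*\ge\lambda+\frac1{2Q}$. The probes then have the smallest value among the rows that are not constant along $\hat a$. They move in opposite directions, so $z$ is the happy nucleolus.

If $c^*<\lambda$, this smallest value is attained only by sets $T\in\Tscr$ with $a(T)\ne0$ and $\bar c(T)=c^*$. As $\tau>0$, all sets attaining it have the same $a(T)$. So one of $\hat a$ and $-\hat a$ is not blocked, and $z$ is not the happy nucleolus.

Binary search on $\lambda$ now finds $c^*$. To find a minimizing set, number the players $p_1,\dots,p_n$ and run this procedure after decreasing each $y_{p_i}$ by $2^{-i}/Q$. This changes $Q\bar c(T)$ into $Q\bar c(T)+\sum_{p_i\in T}2^{-i}$. If the new minimum is finite, its integer part is $Qc^*$, and the binary digits of its fractional part describe a minimizer $T$. Its cost is $c^*+y(T)$.
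\end{proof}

\section{Lower bound for algorithms with a pricing oracle}\label{sec:hard}

We hide a small discount on one of exponentially many sets. The discount moves the happy nucleolus, but each price vector can expose only one possible location.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Let $n=2k+2$ with $k\ge2$, and let $P=A\cup\{b_1,b_2\}$ with $|A|=2k$. A \emph{half} is a set $X\cup\{b_i\}$ with $X\subseteq A$, $|X|=k$, and $i\in\{1,2\}$. A \emph{candidate} is a set $X\cup\{b_1\}$ with $X\subseteq A$ and $|X|=k+1$. For a family $\Hscr$ of candidates, define
\[
c(S):=3|S|+e(S),\qquad\text{where}\qquad e(S):=\begin{cases}0&\text{if $S$ is a half or $S=P$,}\\2&\text{if }S\in\Hscr,\\3&\text{otherwise.}\end{cases}
\]
For (a), let $\Tscr$ consist of the halves, the candidates, the sets $X\cup\{b_1\}$ with $X\subseteq A$ and $|X|=k+2$, and the set $\{b_1,b_2\}$. Then $m=\Theta\bigl(\binom{2k}{k}\bigr)=\Theta(2^n/\sqrt n)$.

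For (b), let $\Tscr$ consist of all coalitions. The function $c$ is monotone because $0\le e\le3$. For disjoint coalitions $S,S'$ we have $e(S\cup S')\le e(S)+e(S')$. This is clear if one summand is $3$. Otherwise both coalitions have at least $n/2$ players, so their union is $P$. Hence $c$ is subadditive, and $c(S)$ is the cost of a cheapest cover of $S$.

The remaining steps apply to both choices of $\Tscr$.

\smallskip\noindent\textbf{The happy nucleolus.}
Let $a_p=1$ for $p\in A$ and $a_{b_1}=a_{b_2}=-k$. The halves are closed under complementation. If $d$ sums to zero on every half, exchanging players shows that $d$ is constant on $A$, and then that $d$ is a multiple of $a$. Conversely, $a$ sums to zero on every half.

At $z=3\cdot\one+ta$, the slack of $S\in\Tscr$ is $e(S)-t\,a(S)$, and $|a(S)|\le2k$. We apply Lemma~\ref{lem:line} with the halves as $\Escr$.

If $\Hscr=\emptyset$, take $t=0$. Every row that is not constant along $a$ has value $3$, and the player rows include an increasing and a decreasing one. So $z$ is the happy nucleolus, and $z_{b_1}=3$.

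If $\Hscr\ne\emptyset$, take $t=-\frac1{2k+1}$. Each $S\in\Hscr$ has $a(S)=1$ and slack $2+\frac1{2k+1}$. The set $S=\{b_1,b_2\}$ has $a(S)=-2k$ and slack $3-\frac{2k}{2k+1}$, which is the same number. Every other row that is not constant along $a$ has value at least $3-2k|t|$, which is again this number. The constant rows are nonnegative. So $z$ is the happy nucleolus, and
\[
z_{b_1}\ =\ 3+\frac k{2k+1}\ \ge\ 3+\frac25\enspace.
\]
In both cases the core is nonempty. An additive error below $\frac15$ suffices to decide whether $\Hscr$ is empty.

\smallskip\noindent\textbf{Answering queries.}
A cost query needs at most one test of membership in $\Hscr$. For a pricing query $y$, order $A$ by nonincreasing $y_p$. Let $X_j$ consist of the first $j$ players, and put $S^y:=X_{k+1}\cup\{b_1\}$.

No $S\in\Hscr\setminus\{S^y\}$ minimizes $c(S)-y(S)$. Indeed, there are $p\in S\cap A$ and $p'\in A\setminus S$ with $y_{p'}\ge y_p$. The sets $S^-:=S\setminus\{p\}$ and $S^+:=S\cup\{p'\}$ belong to $\Tscr$ and satisfy
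\[
c(S^-)+c(S^+)=6|S|+3<6|S|+4=2c(S)\qquad\text{and}\qquad y(S^-)+y(S^+)\ge2y(S)\enspace.
\]
So one of them is strictly better than $S$.

Replacing $\Hscr$ by $\Hscr\cap\{S^y\}$ thus raises only costs of sets that are not minimizers, and leaves the set of minimizers unchanged. Under any fixed tie-breaking rule, the answer is therefore determined by the single test whether $S^y\in\Hscr$.

Given the result of this test, a minimizer can be found in polynomial time. For the modified costs, replacing $S\cap A$ by the prefix $X_j$ of the same size neither increases $c(S)$ nor decreases $y(S)$. So it suffices to check the at most $4(2k+1)$ members of $\Tscr$ whose intersection with $A$ is a prefix.

\smallskip\noindent\textbf{Counting queries.}
There are $D:=\binom{2k}{k+1}=\Theta(2^n/\sqrt n)$ candidates. Suppose that an algorithm makes at most $\kappa$ queries, and fix its random bits. On $\Hscr=\emptyset$, at most $\kappa$ candidates are tested. If $\Hscr$ instead consists of one uniformly random candidate, the run is identical with probability at least $1-\kappa/D$.

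The probability of reporting a share below $3+\frac15$ for $b_1$ must be at least $\frac23$ in the first case and at most $\frac13$ in the second. Hence $\kappa\ge D/3$.

\smallskip\noindent\textbf{NP-hardness.}
Given a graph on $A$, let $\Hscr$ consist of the candidates $X\cup\{b_1\}$ for which $X$ is a clique. Membership is easy to test, so both queries take polynomial time. Deciding whether $\Hscr\ne\emptyset$ is NP-hard. Indeed, to test a graph with $k$ vertices for a clique of size $j\le k$, add $k+1-j$ universal vertices and then $j-1$ isolated vertices. The result has $2k$ vertices, and it has a clique of size $k+1$ exactly when the original graph has one of size $j$.
\end{proof}

Finally, repeated doubling amplifies the gap. This is in the spirit of the instability theorem of \cite{EE}.

\begin{corollary}\label{cor:approx}
For infinitely many $n$, approximating all entries of the happy nucleolus within a factor of $2^{n/17}$, with probability at least $\frac23$, requires $2^{\Omega(n)}$ cost and pricing queries. This holds even for instances with nonempty core and integral costs of $O(n)$ bits.
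\end{corollary}

\begin{proof}
Take an instance from the preceding proof, and apply Lemma~\ref{lem:gadget} to its vector $a$ with $\ell=k$. There are now $n=8(k+1)$ players. Let $y^0$ be $3$ on $P\cup\{\bar u_k\}$ and $3+2^k$ elsewhere. Add each $E\in\Escr$ with cost $y^0(E)$, and keep the old costs.

Let $t\in\{0,-\frac1{2k+1}\}$ be as before, and put $z:=y^0+t\hat a$. The old rows have the same values as before, the new sets are tight, and every new player has share at least $3$. The directions $\pm a$ were blocked by old rows of value at most $3$, so these rows block $\pm\hat a$. By Lemma~\ref{lem:line}, $z$ is the happy nucleolus and the core is nonempty.

The share of $\bar u_k$ is $3$ if $\Hscr=\emptyset$, and $3+\frac{2^k}{2k+1}$ otherwise. For large $k$, the ratio of these numbers exceeds $(2^{n/17})^2$, so an approximation distinguishes the two cases. Each query to the extended instance needs at most one query to the original one. The counting argument above gives the bound $D/3=2^{\Omega(n)}$.
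\end{proof}

\end{document}
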